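\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\alg}[1]{\mathtt{#1}}
\newcommand{\Arr}{\mathit{Arr}}
\newcommand{\TDP}{\mathit{TDP}}

\title{Time-Dependent Distance Oracles\\ from a Single Sampling Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Time-Dependent Distance Oracles from a Single Sampling Grid}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kontogiannis and Zaroliagis on distance oracles for sparse time-dependent FIFO networks, with the same preprocessing bounds, query time and stretch. The main observation is that earliest-arrival functions become concave once they are capped at the next time at which the slope of some arc delay increases. Consequently one explicit grid of departure times serves all origin--destination pairs, and neither backward searches nor adaptive bisection are needed. The stretch follows from a two-case induction, and the query time from a geometric series. The proof also shows that concavity-spoiling breakpoints occurring at the same time need only be counted once.
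\end{abstract}

\section{Introduction}

A distance oracle stores a digest of a graph, much smaller than its distance matrix, from which any distance can be estimated faster than by searching the graph. It is judged by its preprocessing cost, its query time and its \emph{stretch}, the worst ratio of estimate to true distance. For fixed edge lengths the trade-offs among these measures have been studied at length; see \cite{AG,TZ} and the survey \cite{Sommer}.

\subsection{Problem setting and motivation}

In a road network the time needed to cross an arc depends on when the arc is entered. A query is then a triple $(o,d,t)$, and asks for the least travel time from $o$ to $d$ when leaving at time $t$. If entering an arc later never means leaving it earlier (the \emph{FIFO property}), Dijkstra's algorithm still answers such a query \cite{Dreyfus,OR}, but it may explore the whole network.

Kontogiannis and Zaroliagis \cite{KZ} gave the first oracle for this model with subquadratic preprocessing, sublinear query time and stretch close to~$1$. It stores $(1+\eps)$-approximate travel-time functions, called \emph{summaries}, from random \emph{landmarks} to all vertices. Its cost grows with the number $K^*$ of \emph{concavity-spoiling} breakpoints, at which the slope of an arc delay increases. Our aim is to prove their main theorem \cite[Section~6]{KZ} by simpler means.

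\subsection{Related work and main challenge}

Exact travel-time functions can have $n^{\Theta(\log n)}$ pieces \cite{FHS}, so summaries have to be approximate. Approximations for one origin--destination pair are constructed in \cite{DOS,FHS,OS}. The challenge for an oracle is to serve \emph{all} destinations of a landmark with few Dijkstra runs, or \emph{probes}.

The solution in \cite{KZ} builds on \cite{FHS}. A backward search from every concavity-spoiling breakpoint cuts the time axis of each landmark into intervals of concavity. Each interval is then bisected adaptively, guided by one-sided derivatives and a formula for the error. The later trapezoidal method \cite{KWZ} samples at equally spaced times and does not depend on $K^*$. However, its number of probes is linear, rather than logarithmic, in the ratio of the period to the travel time. It is therefore applied only to distant destinations, and the resulting oracles need further assumptions. Related sampling schemes are evaluated experimentally in \cite{CFLAT,Strasser}.

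We use several existing ideas. The query algorithm is essentially that of \cite{KZ}, which adapts the static recursion of Agarwal and Godfrey \cite{AG}. The calculation in Lemma~\ref{lem:detour} is also from \cite{KZ}. That concavity of arrival functions survives composition and minimization is exploited in \cite{FHS,KZ}. Geometric grids for concave functions appear in \cite{MS}, and keeping a sample only when the value has changed by a fixed factor is a standard device (cf.\ \cite{FHS}). Sampling landmarks according to degree is taken from \cite{AGH}.

\subsection{Our contribution}

We cut the time axis at the concavity-spoiling times themselves, in the same way for every origin. Travel-time functions need not be concave between two cuts, but they obey a dichotomy. A trip that ends before the next cut meets only concave delays. A trip that does not is at least as long as the time left until the cut, so its duration changes slowly in relative terms. Both cases give the same bound on the logarithmic derivative (Lemma~\ref{lem:slope}), and this bound dictates the grid. Table~\ref{tab:compare} compares the two proofs.

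\begin{table}[t]
\centering\small
\begin{tabular}{|p{1.9cm}||p{4.9cm}|p{4.4cm}|}
\hline
Step & Proof in \cite{KZ} & This paper\\
\hline\hline
Concavity & reverse network, $K^*$ backward searches, intervals per landmark & cap arrival times at the next cut\\
\hline
Probes & adaptive bisection, derivatives, error formula, active destinations & one fixed geometric grid\\
\hline
Stretch & geometric growth of the radii, then a sum and a contradiction & two-case induction\\
\hline
Query time & degree reduction, then a bound on the recursion tree & geometric series, in the input graph\\
\hline
\end{tabular}
\smallskip
\caption{The steps of the two proofs.}
\label{tab:compare}
\end{table}

The bounds of \cite{KZ} involve two parameters that do not depend explicitly on $n$: the numbers $U$ of stored breakpoints and $\TDP$ of probes, per interval. Let $T$ be the period, $\delta$ the least arc delay, and $M$ the largest ratio between the maximum and the minimum of one travel-time function. Let the constant $\lambda\ge1$ bound the absolute slopes of these functions (Assumption~1 below). We achieve
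\begin{equation}\label{eq:params}
U=\frac{1+\ln M}{\eps},\qquad \TDP=\frac{\lambda}{\eps}\,\log\Bigl(2+\frac{T}{\delta}\Bigr).
\end{equation}
The bounds stated in \cite{KZ} are $O(\eps^{-1}\log M)$ and $O(\eps^{-1}\log M\cdot\log(\lambda T/(\eps\delta)))$. As $\lambda$ is a constant, ours are no larger (see also Remark~\ref{rem:lambda}). Moreover, the factor $1+K^*$ improves to the number $\kappa\le 1+K^*$ of \emph{distinct} cuts. For example, if all delays interpolate measurements taken at the same five-minute marks of a day, then $\kappa\le288$ however large the network is.

Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:pre} builds the summaries. Sections \ref{sec:fca} and~\ref{sec:rqa} analyze the queries, and Section~\ref{sec:main} assembles the theorem.

\section{Ingredients and Overview of the Proof}
\label{sec:prelim}

\subsection{Notation}

The network $G=(V,A)$ is a strongly connected digraph with $n\ge2$ vertices and $m=O(n)$ arcs. Each arc $uv$ has a positive, continuous, piecewise linear (pwl) delay function $D[uv]$ of period $T$, with at most $K_{\max}$ breakpoints per period. Its arrival function is $\Arr[uv](t)=t+D[uv](t)$. The arrival function $\Arr[p]$ of a walk $p$ is the composition of those of its arcs. We write $\Arr[o,d]$ for the minimum of $\Arr[p]$ over all $od$-walks, and $D[o,d](t)=\Arr[o,d](t)-t$. Note that $D[o,d]\ge\delta>0$ whenever $o\ne d$.

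Cut $[0,T]$ at every time at which the slope of some arc delay increases. This gives $\kappa\le1+K^*$ closed intervals, which we call \emph{windows}. Every arc delay is concave on every window.

We measure costs as in \cite{KZ}. Storing and reading the input are not charged. A pwl function with $k$ breakpoints is set up in $O(k)$ time and space, and is evaluated by predecessor search in $O(\log\log k)$ time. (With binary search, read $\log$ for $\log\log$ throughout.) Logarithms inside $O(\cdot)$ are taken to be at least~$1$.

\subsection{Consequences of the FIFO property}

The FIFO property says that every $\Arr[uv]$ is non-decreasing. The same then holds for $\Arr[p]$ and $\Arr[o,d]$. Removing a cycle from a walk never delays the arrival, so $\Arr[o,d]$ is a minimum over finitely many paths. Hence $D[o,d]$ is continuous, pwl and $T$-periodic, with slopes at least $-1$. Concatenating walks gives the triangle inequality: if some walk leaving $o$ at time $t$ reaches $w$ at time $t+y$, then
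\begin{equation}\label{eq:triangle}
D[o,d](t)\le y+D[w,d](t+y).
\end{equation}

The only outside result we need is the correctness of the time-dependent Dijkstra algorithm $\alg{TDD}$ \cite{Dreyfus,OR}. Started from $(o,t)$, it settles the vertices $v$ in non-decreasing order of $D[o,v](t)$. It \emph{expands} each settled vertex by scanning all its outgoing arcs. It builds a tree in which the path to every $v$, entered at time $t$, takes exactly $D[o,v](t)$. A full run costs $O(n\log n\log\log K_{\max})$. Ties are broken by a fixed rule.

\subsection{Assumptions on the metric}

We make the two assumptions of \cite{KZ}.

\medskip\noindent\textbf{Assumption 1 (Bounded Travel-Time Slopes).}
\emph{All slopes of all functions $D[o,d]$ lie in $[-\La_{\min},\La_{\max}]$, for constants $\La_{\min}\in[0,1)$ and $\La_{\max}\ge0$.}

\medskip\noindent\textbf{Assumption 2 (Bounded Opposite Trips).}
\emph{For a constant $\zeta\ge1$, we have $D[o,d](t)\le\zeta D[d,o](t)$ for all $o,d,t$.}

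\medskip\noindent
Fix $\eps\in(0,1]$. (For larger $\eps$, use the summaries built for $\eps=1$.) Put
\[
\lambda=\max\{1,\La_{\max}\},\qquad
\psi=1+(1+\eps)\bigl(\La_{\max}+\zeta(1+\La_{\max})^2\bigr).
\]
This is the same constant $\psi$ as in \cite{KZ}.

\subsection{Overview of the oracle}
\label{sec:overview}

Fix $\rho\in[1/n,1)$. Each vertex $v$ tosses $\lceil\deg^+(v)/2\rceil$ coins, all independent and each showing heads with probability $\rho$. It joins the landmark set $L$ if at least one shows heads. Thus $\mathbb{E}|L|\le\rho m=O(\rho n)$. The analysis in \cite{KZ} assumes out-degrees at most~$2$, and in that case our rule is exactly uniform sampling with probability $\rho$. For larger degrees the extra coins take the place of vertex splitting.

For all $\ell\in L$ and $v\ne\ell$ we store a continuous, periodic, pwl summary $\Delta[\ell,v]$ with
\begin{equation}\label{eq:summary}
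D[\ell,v]\le\Delta[\ell,v]\le(1+\eps)D[\ell,v].
\end{equation}
A query searches forward to the nearest landmark and consults its summary. It then restarts from the head of every scanned arc, up to a depth $r$ called the \emph{recursion budget}. As in \cite{KZ}, $r$ is a constant.

\section{Preprocessing Distance Summaries}
\label{sec:pre}

Throughout this section $f=D[\ell,v]$ for arbitrary vertices $\ell\ne v$, and $h=\ln f$.

\subsection{Relative Slope Estimation}

\begin{lemma}[Capped Concavity]\label{lem:cap}
On every window $[a,b]$, the function $g(t)=\min\{f(t),\,b-t\}$ is concave and non-negative.
\end{lemma}
\begin{proof}
For each arc $uw$, the map $t\mapsto\min\{\Arr[uw](t),b\}$ is concave and non-decreasing, sends $[a,b]$ into itself, and fixes $b$. Compositions of such maps have the same properties. The composition along a path $p$ equals $\min\{\Arr[p](t),b\}$, because a trip that has reached time $b$ never returns to an earlier time. Taking the minimum over all $\ell v$-paths and subtracting $t$ preserves concavity and yields $g$. Clearly $g\ge0$.
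\qed
\end{proof}

\begin{lemma}[Relative Slopes]\label{lem:slope}
Let $f$ be differentiable at an interior point $t$ of a window $[a,b]$, and let $x=\min\{t-a,\,b-t\}$. Then $|h'(t)|\le 2\lambda/(\delta+x)$.
\end{lemma}
\begin{proof}
If $f(t)<b-t$, then $f=g$ near $t$. By Lemma~\ref{lem:cap} the tangent at $t$ lies above $g$, so it is non-negative at both $a$ and $b$. This gives $x|f'(t)|\le f(t)$. If instead $f(t)\ge b-t$, then $x\le f(t)$, while $|f'(t)|\le\lambda$ by Assumption~1. In both cases $x|f'(t)|\le\lambda f(t)$. Adding the inequality $\delta|f'(t)|\le\lambda f(t)$ proves the claim, since $h'=f'/f$.
\qed
\end{proof}

\subsection{One-To-All Approximation on a Fixed Grid}

Let $\eta=\eps/16$, $\theta=\eta/(2\lambda)$ and $x_j=\delta((1+\theta)^j-1)$ for $j\ge0$. For each window $[a,b]$, the \emph{grid} contains the midpoint and all points $a+x_j$ and $b-x_j$ with $x_j<(b-a)/2$. That is $O(1+\log_{1+\theta}(1+T/\delta))=O(\TDP)$ points per window. A \emph{cell} is the closed interval between two consecutive grid points.

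To preprocess a landmark $\ell$, run $\alg{TDD}$ from $(\ell,t)$ for each grid point $t$, in increasing order. Every destination $v$ keeps the points $0$ and $T$. It keeps any other grid point exactly when the value of $h$ there differs by more than $\eta$ from its value at the last kept point. The summary $\Delta[\ell,v]$ is $e^{4\eta}$ times the linear interpolant of $f$ at the kept points.

\begin{theorem}\label{thm:grid}
With $O(\kappa\,\TDP)$ probes from $\ell$, this procedure builds, for every $v\neq\ell$, a summary that satisfies \eqref{eq:summary} and has $O(\kappa U)$ breakpoints.
\end{theorem}
\begin{proof}
\emph{Accuracy.} Within a cell, the distance $x$ to the nearer end of the window moves monotonically inside some $[x_j,x_{j+1}]$. By Lemma~\ref{lem:slope}, $h$ varies on the cell by at most
\[
\int_{x_j}^{x_{j+1}}\frac{2\lambda\,dx}{\delta+x}=2\lambda\ln(1+\theta)\le\eta .
\]
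Let $s<s'$ be consecutive kept points. Each $t\in[s,s']$ lies in a cell whose left end is $s$ or a point discarded after $s$, so $|h(t)-h(s)|\le2\eta$. Hence on $[s,s']$ both $f$ and its interpolant lie between $e^{-2\eta}f(s)$ and $e^{2\eta}f(s)$. It follows that $f\le\Delta[\ell,v]\le e^{8\eta}f=e^{\eps/2}f\le(1+\eps)f$.

\emph{Size.} Let $F$ be the total decrease of $h$ over $[0,T]$. Since $h(0)=h(T)$, the total variation of $h$ is $2F$, so at most $2+2F/\eta$ points are kept. Let $f_{\min}$ and $f_{\max}$ be the extreme values of $f$. In a window $[a,b]$, let $c$ be the first time with $c+f(c)\ge b$.

On $[a,c)$ we have $f=g$, which is concave. So $h$ is unimodal there and decreases by at most $\ln M$ in total. On $[c,b]$ the FIFO property gives $f(t)\ge b-t$ and $f'\ge-1$. As $b-c\le f(c)\le f_{\max}$, the total decrease of $h$ there is at most
\[
\int_c^b\frac{dt}{f(t)}\le\int_0^{f_{\max}}\frac{dx}{\max\{f_{\min},x\}}\le1+\ln M .
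\]
Therefore $F\le\kappa(1+2\ln M)$, and $O(\kappa U)$ points are kept.
\qed
\end{proof}

\begin{remark}\label{rem:lambda}
The factor $\lambda$ in $\TDP$ comes only from trips that cross a cut. In \cite{KZ}, probes are counted on intervals where $f$ itself is concave. On such an interval $x|f'|\le f$ and $(\delta/\lambda)|f'|\le f$. The same grid, with $\delta/\lambda$ for $\delta$ and $\eta/2$ for $\theta$, then needs only $O(\eps^{-1}\log(2+\lambda T/\delta))$ probes.
\end{remark}

\section{Constant-Approximation Queries}
\label{sec:fca}

The basic estimate for a query $(o,d,t)$ travels to a landmark and reads its summary. The error is controlled by the time needed to reach that landmark.

\begin{lemma}[Detour via a Landmark]\label{lem:detour}
Let $\ell\in L\setminus\{d\}$ and $R=D[o,\ell](t)$. Then
\[
R+\Delta[\ell,d](t+R)\le(1+\eps)D[o,d](t)+\psi R .
\]
\end{lemma}
\begin{proof}
By Assumptions 2 and~1, returning from $\ell$ to $o$ takes time
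\[
y=D[\ell,o](t+R)\le\zeta D[o,\ell](t+R)\le\zeta(1+\La_{\max})R .
\]
By \eqref{eq:triangle} and Assumption~1,
\begin{align*}
D[\ell,d](t+R)&\le y+D[o,d](t+R+y)\le y+D[o,d](t)+\La_{\max}(R+y)\\
&\le D[o,d](t)+\bigl(\La_{\max}+\zeta(1+\La_{\max})^2\bigr)R .
\end{align*}
Multiply by $1+\eps$, apply \eqref{eq:summary} and add $R$.
\qed
\end{proof}

In particular, any landmark that is reached no later than $d$ gives stretch $1+\eps+\psi$. This is the case of budget $0$ in the next algorithm.

\section{$(1+\sigma)$-Approximate Queries}
\label{sec:rqa}

The oracle answers a query $(o,d,t)$ by calling $\alg{RQA}(o,d,t,r)$.

\begin{center}
\begin{tabular}{|lp{10.6cm}|}
\hline
\multicolumn{2}{|l|}{$\alg{RQA}(o,d,t,k)$}\\
\hline\hline
1. & Run $\alg{TDD}$ from $(o,t)$. Stop at the first settled vertex $\ell\in L\cup\{d\}$, without expanding it. Let $R=D[o,\ell](t)$.\\
2. & If $\ell=d$, return $R$.\\
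3. & Form the candidate $R+\Delta[\ell,d](t+R)$.\\
4. & If $k\ge1$, then for each arc $uw$ scanned in step~1, let $t+y=\Arr[uw](\Arr[o,u](t))$ and form the candidate $y+\alg{RQA}(w,d,t+y,k-1)$.\\
5. & Return the smallest candidate.\\
\hline
\end{tabular}
\end{center}

\subsection{Correctness and Quality of $\alg{RQA}$}

Let $q=1+\eps/\psi$ and $\sigma_k=\eps q^{k+1}/(q^{k+1}-1)$. Then $\sigma_0=\eps+\psi$, and for $k\ge1$,
\begin{equation}\label{eq:sigma}
\sigma_{k-1}\Bigl(1-\frac{\sigma_k-\eps}{\psi}\Bigr)
=\frac{\eps q^k}{q^k-1}\Bigl(1-\frac{q-1}{q^{k+1}-1}\Bigr)=\sigma_k .
\end{equation}
A nearby landmark gives a cheap detour, while a distant one lets the search cover a long part of the trip exactly. Identity~\eqref{eq:sigma} balances these two cases.

\begin{theorem}\label{thm:stretch}
For every landmark set, $\alg{RQA}(o,d,t,k)$ returns a value between $D$ and $(1+\sigma_k)D$, where $D=D[o,d](t)$.
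\end{theorem}
\begin{proof}
We use induction on $k$. Step~2 is exact, so assume $\ell\ne d$. Every candidate is at least $D$, by \eqref{eq:triangle}, \eqref{eq:summary} and the induction hypothesis.

If $\psi R\le(\sigma_k-\eps)D$, the candidate of step~3 is at most $(1+\sigma_k)D$ by Lemma~\ref{lem:detour}. This case always applies when $k=0$, because $R\le D$.

Otherwise $k\ge1$ and $R>(\sigma_k-\eps)D/\psi\ge0$. So $o$ was expanded and $d$ was not. On the $od$-path in the tree of the full $\alg{TDD}$ run, let $uw$ be the first arc whose head was not expanded. This arc was scanned, and it has $y=D[o,w](t)\ge R$. The rest of the path shows that $D[w,d](t+y)\le D-y$. By induction, the candidate of $uw$ is at most
\[
y+(1+\sigma_{k-1})(D-y)\le D+\sigma_{k-1}(D-R)\le(1+\sigma_k)D ,
\]
where the last step uses the lower bound on $R$ and \eqref{eq:sigma}.
\qed
\end{proof}

\subsection{Complexity of $\alg{RQA}$}

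The searches of one query share their landmarks, so their sizes are dependent and we cannot multiply expected sizes. We count individual arc scans instead.

\begin{theorem}\label{thm:time}
Let $\beta=2(r+1)/\rho$. For every fixed query, $\alg{RQA}(o,d,t,r)$ evaluates $O(\beta^r)$ summaries in expectation. Its remaining work takes expected time $O(\beta^{r+1}(\log\beta+\log\log K_{\max}))$.
\end{theorem}
\begin{proof}
Imagine the recursion with every search run to completion. This process does not depend on $L$. Give each of its arc scans an \emph{address} $(i_1,\dots,i_j)$ with $1\le j\le r+1$: the $i$-th scan of the first search has address $(i)$, and the $i$-th scan of the search spawned by scan $(i_1,\dots,i_j)$ has address $(i_1,\dots,i_j,i)$. The actual algorithm performs a subset of these scans.

A search reaches its $i$-th scan only if no tail of its first $i$ arcs is a landmark. These tails form a fixed set of vertices, which together toss at least $i/2$ coins. Apply this to the largest entry of an address. The scan $(i_1,\dots,i_j)$ is then performed with probability at most
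\[
(1-\rho)^{\max\{i_1,\dots,i_j\}/2}\le e^{-(i_1+\dots+i_j)/\beta}.
\]
Since $\sum_{i\ge1}e^{-i/\beta}\le\beta$, in expectation at most $\beta^j$ scans with addresses of length $j$ are performed. Hence the expected number of calls is at most $\sum_{j=0}^r\beta^j=O(\beta^r)$, and each call evaluates at most one summary.

With its labels and queue kept in balanced search trees, a search with $X$ scans costs $O(1+X\log(X+1)+X\log\log K_{\max})$. So we may charge $O(1)$ to each call and $O(\ln(i+1)+\log\log K_{\max})$ to its $i$-th scan. From $\ln(i+1)\le\ln\beta+i/\beta$ we get $\sum_{i\ge1}e^{-i/\beta}\ln(i+1)=O(\beta\log\beta)$. The addresses of length $j$ are therefore charged $O(\beta^{j}(\log\beta+\log\log K_{\max}))$ in expectation. Summing over $j\le r+1$ finishes the proof.
\qed
\end{proof}

\section{Main Results}
\label{sec:main}

To state the query time as a single term, we adopt the convention of \cite[Section~5.2]{KZ} that evaluating a summary costs no more than a local search, that is, $O(\rho^{-1}\log(1/\rho))$ time.\footnote{Without it, add $O(\rho^{-r}\log\log(\kappa U))$ to (iii). The convention holds automatically if $\TDP$ is treated as a constant, as it is in \cite{KZ}. Indeed, $f'\ge-1$ and $f\ge\delta$ give $F\le T/\delta$ in the proof of Theorem~\ref{thm:grid}. So a summary has $O(1+T/(\eps\delta))$ breakpoints and is evaluated in $O(\log\TDP)$ time.}

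\begin{theorem}[Kontogiannis and Zaroliagis \cite{KZ}]\label{thm:main}
Consider a sparse time-dependent FIFO network satisfying Assumptions 1 and~2. Sample landmarks at rate $\rho$ as in Section~\ref{sec:overview}, store $(1+\eps)$-approximate summaries from them to all other vertices, and answer queries with a constant recursion budget $r\ge0$. With $U$ and $\TDP$ as in \eqref{eq:params}, the resulting oracle has expected
\begin{enumerate}
\item[(i)] preprocessing space $O(\rho n^2(1+K^*)U)$,
\item[(ii)] preprocessing time $O(\rho n^2(1+K^*)\log n\,\log\log K_{\max}\cdot\TDP)$,
\item[(iii)] query time $O((1/\rho)^{r+1}\log(1/\rho)\log\log K_{\max})$.
\end{enumerate}
Its stretch is always at most
\[
1+\eps\,\frac{(1+\eps/\psi)^{r+1}}{(1+\eps/\psi)^{r+1}-1}.
\]
\end{theorem}
\begin{proof}
The windows are found by merging the arcs' sorted lists of concavity-spoiling times. This takes $O(K^*\log n)$ time, which is within (ii). By Theorem~\ref{thm:grid}, each landmark needs $O(n\kappa U)$ space and $O(\kappa\,\TDP)$ probes. A probe, including the update of all $n-1$ summaries, takes $O(n\log n\log\log K_{\max})$ time. Since $\mathbb{E}|L|=O(\rho n)$ and $\kappa\le1+K^*$, bounds (i) and (ii) follow. Theorem~\ref{thm:time} gives (iii), as $\beta=O(1/\rho)$. Theorem~\ref{thm:stretch} with $k=r$ gives the stretch.
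\qed
\end{proof}

The same proof gives a stronger form of the bounds, and of the trade-off in \cite{KZ}.

\begin{corollary}
Once the windows have been found, $1+K^*$ may be replaced by $\kappa$ in (i) and (ii). In particular, let $\kappa$, $U$ and $\TDP$ be polylogarithmic in $n$, and let $\rho=n^{-\alpha}$ with $0<\alpha<1/(r+1)$. Then the expected preprocessing space and time are $\tilde O(n^{2-\alpha})$, and the expected query time is $\tilde O(n^{(r+1)\alpha})$. Here $\tilde O$ hides powers of $\log n$ and the factor $\log\log K_{\max}$.
\end{corollary}
\begin{proof}
The proof above established (i) and (ii) in terms of $\kappa$, apart from the merging step. That step takes $\tilde O(n)$ time here, because $K^*\le m\kappa$. Now substitute $\rho=n^{-\alpha}$.
\qed
\end{proof}

\section{Conclusions}

The oracle theorem of \cite{KZ} follows from one bound on the relative slopes of travel-time functions, a short induction and a count of arc scans. We have not revisited the statements of \cite{KZ} that lie outside that theorem, namely the per-function optimality of the bisection summaries, the tail bounds on the query time, and path reconstruction.

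Two questions remain. Can the number of probes be made logarithmic in $\La_{\max}$ while still counting simultaneous breakpoints only once? And can the factor $(2r+2)^{r+1}$ in Theorem~\ref{thm:time} be lowered to $2^{O(r)}$ without using more landmarks?

\end{document}
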